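\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\title{\bf A Short Proof of the Bahadur Representation for Heteroskedastic High Quantile Regression of Tail Dependent Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Wu and Gao (2026) obtained a Bahadur representation with an explicit remainder for high quantile regression with tail dependent and heteroskedastic errors. Their argument uses Freedman's inequality, chaining and a separate consistency result. We give a short and self-contained proof that uses none of these. By convexity it is enough to approximate the score at the points of one nonrandom grid, and a single second-moment inequality of Nemirovski type controls all the random sums involved. The proof needs fewer assumptions, and it lowers the factor $\log n$ in the remainder to $\{\log(n\alpha_n)\}^{1/2}$, where $1-\alpha_n$ is the quantile level.
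\end{abstract}

\section{Introduction}\label{sec:intro}
Regression at high quantile levels describes how covariates act on the extremes of a response. It has been used to study the strongest tropical cyclones \citep{Elsner2008} and the upper tail of global temperature anomalies \citep{Zhang2021}. Inference in such problems is delicate because the estimator is nonlinear, few observations lie in the tail, and those that do tend to cluster in time. A Bahadur representation replaces the estimator by a linear statistic and bounds the error of doing so. \citet{ZWG2026} established one for quantile levels that tend to one, allowing both tail dependence and heteroskedasticity, and built on it a test for equality of regression effects across high quantiles.

For a fixed quantile level the subject goes back to \citet{Bahadur1966} and \citet{Kiefer1967}. \citet{Niemiro1992} and \citet{HeShao1996} treated M-estimators with independent observations, \citet{Wu2007} treated linear models with dependent errors, and \citet{LuoZhou2026} recently developed an empirical process theory for sieve M-estimators of time series. The route of \citet{Wu2007} is to prove consistency, to bound the oscillation of the score uniformly over a ball, and to substitute the estimator into an approximate score equation. \citet{ZWG2026} adapt this route to high quantiles, and theirs is the only proof of their theorem known to us. As described in their main text, it bounds a martingale part by the inequality of \citet{Freedman1975} and chaining, bounds a predictable part under conditions on as many derivatives as there are regressors, and establishes consistency in a third lemma.

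The proof given here rests on two observations. First, the score is a subgradient of a convex function. If the estimator were far from its linear approximation, then the score at a grid point between the two would point the wrong way. So the score never has to be evaluated at the estimator or anywhere else off the grid, and neither preliminary consistency nor a score equation is needed. Second, the increment of each summand of the score is dominated, over the whole grid, by the indicator of one short interval. The second moment of this envelope already has the right order. A maximal inequality that involves only such second moments therefore suffices, without truncation or control of conditional variances. The same inequality handles the linear statistic and the predictable part.

The tools have well-known antecedents. Combining a grid with monotonicity is the idea of \citet{Bahadur1966}, which \citet{Niemiro1992} extended to subgradients of convex criteria. Our Lemma~\ref{lem:convex} is a variant that locates the minimizer directly, in the spirit of the argmin lemma of \citet{HjortPollard1993} and of the test point device of \citet{Minty1962}. Lemma~\ref{lem:max} is a martingale form of the inequality of \citet{Nemirovski2000}; see \citet{Pinelis1994}, \citet{Juditsky2008} and \citet{Dumbgen2010}. Its proof by log-sum-exp smoothing is standard \citep[see the discussion in][]{Nishiyama2026}, and \citet{ZhangWu2017} used maximum-norm dependence measures in a similar way. The split of the score into martingale and predictable parts, and the idea of differentiating the latter, come from \citet{Wu2007}. Our contribution is to show that the two lemmas are enough for the whole theorem.

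Section~\ref{sec:setting} fixes the model and the dependence measure. Section~\ref{sec:bahadur} states three lemmas and the representation, and explains a missing absolute value in the original statement. Section~\ref{sec:discussion} has concluding remarks, and complete proofs follow it in the Supplementary Material.

\section{Setting and Framework}\label{sec:setting}
We use the model of \citet{ZWG2026},
\[
y_{i,n}=x_{i,n}^\top\beta_n+\gamma_{i,n}e_{i,n},\qquad e_{i,n}=G_n(\cF_i),\qquad \cF_i=(\ldots,\epsilon_{i-1},\epsilon_i),\qquad i=1,\ldots,n.
\]
The dimension $p$ is fixed, the regressors $x_{i,n}\in\R^p$ and scales $\gamma_{i,n}>0$ are nonrandom, and the innovations $\epsilon_k$ are independent and identically distributed. The distribution function $F_n$ of $e_{i,n}$ satisfies $F_n(0)=1-\alpha_n$. Throughout, $\alpha_n\to0$ and $n\alpha_n\to\infty$.

Suppose that $\Sigma_n=n^{-1}\sum_{i}x_{i,n}x_{i,n}^\top$ is invertible, and put $z_{i,n}=\Sigma_n^{-1/2}x_{i,n}$ and $\varphi_n=\Sigma_n^{1/2}\beta_n$. Then $n^{-1}\sum_i z_{i,n}z_{i,n}^\top$ is the identity matrix $I_p$. The estimator $\hat\varphi_n$ is any measurable minimizer of
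\[
\sum_{i=1}^n\rho_n(y_{i,n}-z_{i,n}^\top\varphi),\qquad \rho_n(t)=(1-\alpha_n)\max(t,0)+\alpha_n\max(-t,0).
\]
The number $\psi_n(t)=1-\alpha_n-\ind{t\le0}$ is a subgradient of $\rho_n$ at $t$, and it depends only on the sign of $t$.

Dependence is measured by coupling. Let $\cF_k^\star$ be $\cF_k$ with $\epsilon_0$ replaced by an independent copy $\epsilon_0^\star$, and let $e_{k,n}^\star=G_n(\cF_k^\star)$. Following \citet{Zhang2021}, put
\[
\theta_{n,\alpha}(k)=\sup_{a\in(0,\alpha],\,N\ge n}\pr\{e_{k,N}^\star\le F_N^{-1}(1-a)\mid e_{k,N}>F_N^{-1}(1-a)\}.
\]
The array is tail adversarial $q$-stable, written $(e_{i,n})\in\mathrm{TAS}_q$, if
\[
\lim_{\alpha\downarrow0}\lim_{n\to\infty}\sum_{k=0}^\infty\{\theta_{n,\alpha}(k)\}^{1/q}<\infty .
\]

We write $|\cdot|$ for the Euclidean or operator norm, $\|X\|=(E|X|^2)^{1/2}$, and $\cP_jX=E(X\mid\cF_j)-E(X\mid\cF_{j-1})$. For square integrable $X=g(\cF_k)$ and $X^\star=g(\cF_k^\star)$ with $k\ge0$, we have \citep{Wu2005}
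\begin{equation}\label{eq:coupling}
\|\cP_0X\|\le\|E(X\mid\cF_0)-E(X^\star\mid\cF_0^\star)\|\le\|X-X^\star\|.
\end{equation}
Indeed, the middle variable is $E(X-X^\star\mid\cF_0,\epsilon_0^\star)$, and its conditional expectation given $\cF_0$ is $\cP_0X$.

\section{High Quantile Bahadur Representation}\label{sec:bahadur}
Let $f_n=F_n'$, assume that $f_n(0)>0$, and define $r_n=\max_{i\le n}|z_{i,n}|$ and
\[
\tilde\Sigma_n=\frac1n\sum_{i=1}^n\frac{z_{i,n}z_{i,n}^\top}{\gamma_{i,n}},\qquad
\tau_n=(n\alpha_n)^{1/2}\frac{f_n(0)}{\alpha_n},\qquad
a_n=\frac{r_n^{1/2}}{(n\alpha_n)^{1/4}},\qquad
b_n=\frac{r_n}{\tau_n}.
\]
Let $\iota_n^{(l)}(s;\cF_i)$ be the $l$th derivative in $s$ of $\pr(e_{i+1,n}>s\mid\cF_i)$. We use the following conditions.
\begin{itemize}
\item[(C1)] $(e_{i,n})\in\mathrm{TAS}_q$ for some $q\ge2$.
\item[(C2)] $a_n\to0$ and $b_n\to0$.
\item[(C3)] There are constants with $0<c_{\gamma,1}\le\gamma_{i,n}\le c_{\gamma,2}<\infty$ for all $i\le n$ and all large $n$.
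\item[(C4)] For every $c<\infty$, $F_n$ is twice differentiable on $[-cb_n,cb_n]$ for large $n$, and
\[
\sup_{|s|\le cb_n}|f_n(s)-f_n(0)|=o\{f_n(0)\},\qquad \sup_{|s|\le cb_n}|f_n'(s)|=O\{|f_n'(0)|\}.
\]
\item[(C5)] For some $\varepsilon_0>0$ and each $1\le l\le\min(p,2)$, we have $\sup_{|s|\le\varepsilon_0}\|\iota_n^{(l)}(s;\cF_0)\|<\infty$ and
\[
\sum_{i=0}^\infty\sup_{|s|\le\varepsilon_0}\big\|E\{\iota_n^{(l)}(s;\cF_i)\mid\cF_0\}-E\{\iota_n^{(l)}(s;\cF_i^\star)\mid\cF_0^\star\}\big\|=O(\alpha_n^{1/2}).
\]
\end{itemize}

All of these follow from the hypotheses of Theorem 3.1 of \citet{ZWG2026}. Conditions (C1) and (C3) are their (A1) and (A4), and $f_n(0)>0$ is part of their (A2). Condition (C2) is their (A3) together with the requirement $r_n=o(\tau_n)$ of their Lemma 3.3. Condition (C4) follows from their conditions on $f_n$ and $f_n'$. Those are imposed, for every $c$, at the points $z_{i,n}^\top\varphi/(\gamma_{i,n}\tau_n)$ with $i\le n$ and $|\varphi|\le c$, and these points cover $[-cb_n/c_{\gamma,2},\,cb_n/c_{\gamma,2}]$. Condition (C5) is the hypothesis of their Lemma 3.2, which they require for all $l\le p$. We do not use their stochastic Lipschitz condition or their uniform bound on the conditional density.

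It is convenient to choose coordinates in which the score has slope $I_p$. By (C3), the eigenvalues of $\tilde\Sigma_n$ lie in $[c_{\gamma,2}^{-1},c_{\gamma,1}^{-1}]$. Dropping the index $n$, write $e_i=e_{i,n}$ and
\[
v_i=(n\alpha_n)^{-1/2}\tilde\Sigma_n^{-1/2}z_{i,n},\qquad w_i=(\gamma_{i,n}\tau_n)^{-1}\tilde\Sigma_n^{-1/2}z_{i,n}.
\]
Since $(n\alpha_n)^{1/2}\tau_n=nf_n(0)$, we have
\begin{equation}\label{eq:design}
f_n(0)\sum_{i=1}^nv_iw_i^\top=I_p,\qquad \sum_{i=1}^n|v_i|^2\le\frac{pc_{\gamma,2}}{\alpha_n},\qquad \max_{i\le n}|w_i|=O(b_n),\qquad \frac{f_n(0)b_n}{\alpha_n}=a_n^2.
\end{equation}
The vector $\hat u_n=\tau_n\tilde\Sigma_n^{1/2}(\hat\varphi_n-\varphi_n)$ minimizes the convex function
\[
L_n(u)=\tau_n(n\alpha_n)^{-1/2}\sum_{i=1}^n\rho_n\{\gamma_{i,n}(e_i-w_i^\top u)\}.
\]
Put
\[
S_n(u)=-\sum_{i=1}^n\psi_n(e_i-w_i^\top u)v_i,\qquad T_n=\sum_{i=1}^n\psi_n(e_i)v_i .
\]
Then $S_n(u)$ is a subgradient of $L_n$ at $u$, and the task is to bound $\hat u_n-T_n$. The first lemma is deterministic and reduces this task to a bound on a grid.

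\begin{lemma}\label{lem:convex}
Let $L$ be a convex function on $\R^p$ with a minimizer $\hat u$, and let $S(u)$ be a subgradient of $L$ at $u$. Let $T\in\R^p$, $h>0$ and $\cG\subset\R^p$. Suppose that every point at distance $4h$ from $T$ is within $h$ of a point of $\cG$, and that $|S(u)-(u-T)|\le h$ for all $u\in\cG$. Then $|\hat u-T|\le7h$.
\end{lemma}

The second lemma bounds the maximum of a dependent sum over a finite set, using only second moments of envelopes.

\begin{lemma}\label{lem:max}
Let $\cG$ be a set with $J$ elements and let $v_1,\ldots,v_n\in\R^p$ be nonrandom. For $u\in\cG$ and $1\le i\le n$, let $X_i(u)$ be a real, square integrable and $\cF_i$-measurable variable. If $\|\max_{u\in\cG}|\cP_{i-k}X_i(u)|\|\le\omega_k$ for all $i$ and all $k\ge0$, then
\[
E\max_{u\in\cG}\Big|\sum_{i=1}^nv_i\{X_i(u)-EX_i(u)\}\Big|\le\Big\{2p\log(2pJ)\sum_{i=1}^n|v_i|^2\Big\}^{1/2}\sum_{k=0}^\infty\omega_k .
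\]
\end{lemma}

Applied to the score, it gives the input that Lemma~\ref{lem:convex} requires.

\begin{lemma}\label{lem:score}
Assume (C1)--(C5). Then $E|T_n|=O(1)$. Moreover, fix $c>0$ and put
\[
\delta_n=c\max_{i\le n}|w_i|,\qquad \Delta_n=\sup_{|s|\le\delta_n}|f_n(s)/f_n(0)-1|.
\]
If $\cG_n$ is a nonrandom set of $J_n$ points in the ball $\{|u|\le c\}$, then
\[
E\max_{u\in\cG_n}|S_n(u)-(u-T_n)|=O\big[\Delta_n+b_n+(a_n+b_n^2)\{\log(2J_n)\}^{1/2}\big].
\]
\end{lemma}

Taking a grid of mesh $a_n+b_n$ now yields the representation.

\begin{theorem}\label{thm:main}
Assume (C1)--(C5). Then
\[
\tau_n\tilde\Sigma_n(\hat\varphi_n-\varphi_n)-(n\alpha_n)^{-1/2}\sum_{i=1}^n\psi_n(\gamma_{i,n}e_{i,n})z_{i,n}=O_p(\eta_n),
\]
where
\[
\eta_n=\frac{r_n^{1/2}\{\log(n\alpha_n)\}^{1/2}}{(n\alpha_n)^{1/4}}+\frac{r_n}{\tau_n}\left\{1+\frac{|f_n'(0)|}{f_n(0)}\right\}.
\]
\end{theorem}

Because $\{\log(n\alpha_n)\}^{1/2}\le\log n$ for large $n$, this contains Theorem 3.1 of \citet{ZWG2026}. As there, the second term carries no logarithm and the bound is not required to tend to zero.

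One point of reading deserves mention. The original statement prints $f_n'(0)/f_n(0)$ without an absolute value. This ratio is typically negative in an upper tail, and it has to be understood as a magnitude. The example at the end of the Supplementary Material shows that the bound would be false if the ratio were allowed to cancel the $1$.

\section{Discussion}\label{sec:discussion}
The high quantile Bahadur representation follows from the subgradient inequality at one grid point and from one maximal inequality. The grid costs a factor $\{\log(2J_n)\}^{1/2}$, and we do not claim that the resulting logarithm is necessary. The predictable part of the score avoids this cost by one integration when $p=1$ and by the removal of its linear term when $p\ge2$. This is why two derivatives suffice in every dimension. The rate $\hat\varphi_n-\varphi_n=O_p(\tau_n^{-1})$ is a by-product of the proof, and ties among residuals or multiple minimizers need no separate treatment. Theorem~\ref{thm:main} can be used in place of the original representation in the homogeneity test of \citet{ZWG2026}, whose other ingredients we have not revisited.

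\section*{Supplementary Material}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
Suppose that $\hat u-T=(4h+s)d$ with $|d|=1$ and $s>3h$. Choose $u\in\cG$ within $h$ of $T+4hd$. Then $S(u)=4hd+\zeta$ and $\hat u-u=sd+\zeta'$, with $|\zeta|\le2h$ and $|\zeta'|\le h$. Hence
\[
L(\hat u)-L(u)\ge S(u)^\top(\hat u-u)\ge4hs-4h^2-2hs-2h^2=2h(s-3h)>0,
\]
which contradicts the minimality of $\hat u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Let $m=pJ$, and for $x\in\R^m$ put $|x|_\infty=\max_j|x_j|$ and $\Phi(x)=\log\sum_{j=1}^m(e^{x_j}+e^{-x_j})$. Then $|x|_\infty\le\Phi(x)$ and $\Phi(0)=\log(2m)$. The first two derivatives of $t\mapsto\Phi(x+ty)$ are the mean and variance of a probability distribution on the numbers $\pm y_j$. Therefore $\nabla\Phi$ is bounded and
\[
\Phi(x+y)\le\Phi(x)+\nabla\Phi(x)^\top y+|y|_\infty^2/2 .
\]
Fix $k\ge0$, and let $D_i\in\R^m$ list the coordinates of the vectors $v_i\cP_{i-k}X_i(u)$, $u\in\cG$. These are martingale differences with respect to $(\cF_{i-k})_i$, and $E|D_i|_\infty^2\le|v_i|^2\omega_k^2$. For $\lambda>0$, apply the last display with $x=\lambda(D_1+\cdots+D_{i-1})$ and $y=\lambda D_i$. The linear term has mean zero, so summing over $i$ gives
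\[
\lambda E\Big|\sum_{i=1}^nD_i\Big|_\infty\le\log(2m)+\frac{\lambda^2\omega_k^2}{2}\sum_{i=1}^n|v_i|^2 .
\]
Optimizing over $\lambda$, we get $E|\sum_iD_i|_\infty\le\omega_k\{2\log(2m)\sum_i|v_i|^2\}^{1/2}$. By backward martingale convergence and the zero-one law, $X_i(u)-EX_i(u)=\sum_{k\ge0}\cP_{i-k}X_i(u)$ in $L^2$. Sum the bounds over $k$ and use $|\cdot|\le p^{1/2}|\cdot|_\infty$ on $\R^p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
By (\ref{eq:design}), for our vectors $v_i$ the bound in Lemma~\ref{lem:max} is at most
\begin{equation}\label{eq:tool}
C\{\log(2J)\}^{1/2}\,\alpha_n^{-1/2}\sum_{k=0}^\infty\omega_k,
\end{equation}
where $C$ depends only on $p$ and $c_{\gamma,2}$. In each application it remains to find the $\omega_k$.

\emph{The linear statistic.} Since $q\ge2$ and $\theta_{n,\alpha}(k)\le1$, condition (C1) gives $\bar n$ and $\bar\alpha$ with $\sum_k\{\theta_{\bar n,\bar\alpha}(k)\}^{1/2}<\infty$. We have $E\psi_n(e_i)=0$, and $F_n^{-1}(1-\alpha_n)=0$ because $f_n(0)>0$. The variables $e_k$ and $e_{k,n}^\star$ have the same law, so for large $n$ the inequality (\ref{eq:coupling}) gives
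\[
\|\cP_0\psi_n(e_k)\|^2\le2\,\pr(e_k>0,\ e_{k,n}^\star\le0)\le2\alpha_n\theta_{\bar n,\bar\alpha}(k).
\]
By stationarity and (\ref{eq:tool}) with $J=1$, we obtain $E|T_n|=O(1)$.

\emph{Decomposition of the score.} For $|u|\le c$ we have $|w_i^\top u|\le\delta_n=O(b_n)$. Take $n$ so large that $\delta_n\le\varepsilon_0$ and, by (C4), $\Delta_n\le1$. Put
\[
\xi_i(s)=\ind{e_i\le s}-\ind{e_i\le0},\qquad g_i(t)=-\iota_n^{(1)}(t;\cF_{i-1}),\qquad \bar g_i(t)=g_i(t)-Eg_i(t).
\]
By (C5), $g_i$ is almost surely integrable on $[-\varepsilon_0,\varepsilon_0]$, and so is $g_i'$ when $p\ge2$. The fundamental theorem of calculus and Fubini's theorem thus apply below. In particular $E\{\xi_i(s)\mid\cF_{i-1}\}=\int_0^sg_i(t)\,dt$. The first identity in (\ref{eq:design}) gives
\[
S_n(u)-(u-T_n)=\sum_{i=1}^nv_i\{\xi_i(w_i^\top u)-f_n(0)w_i^\top u\}=B_n(u)+M_n(u)+N_n(u),
\]
where
\begin{gather*}
B_n(u)=\sum_{i=1}^nv_i\{F_n(w_i^\top u)-F_n(0)-f_n(0)w_i^\top u\},\\
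M_n(u)=\sum_{i=1}^nv_i\cP_i\xi_i(w_i^\top u),\qquad
N_n(u)=\sum_{i=1}^nv_i\int_0^{w_i^\top u}\bar g_i(t)\,dt .
\end{gather*}

\emph{The bias.} The vectors $v_i$ and $w_i$ point in the same direction, so taking the trace in (\ref{eq:design}) gives $f_n(0)\sum_i|v_i||w_i|=p$. By the mean value theorem, $|B_n(u)|\le pc\Delta_n$ for $|u|\le c$.

\emph{The martingale part.} For $|s|\le\delta_n$ we have $|\xi_i(s)|\le V_i$, where $V_i=\ind{-\delta_n<e_i\le\delta_n}$. Hence $|\cP_i\xi_i(s)|\le V_i+E(V_i\mid\cF_{i-1})$. Also $\|V_i\|^2\le4f_n(0)\delta_n=O(\alpha_na_n^2)$ by (\ref{eq:design}). For $X_i(u)=\cP_i\xi_i(w_i^\top u)$ we may therefore take $\omega_0=2\|V_1\|=O(\alpha_n^{1/2}a_n)$ and $\omega_k=0$ for $k\ge1$. By (\ref{eq:tool}),
\begin{equation}\label{eq:M}
E\max_{u\in\cG_n}|M_n(u)|=O\big[a_n\{\log(2J_n)\}^{1/2}\big].
\end{equation}

\emph{The predictable part.} For $1\le l\le\min(p,2)$ let $\kappa_{k,l}=\sup_{|t|\le\varepsilon_0}\|\cP_{i-k}g_i^{(l-1)}(t)\|$. This does not depend on $i$ and vanishes for $k=0$. By (\ref{eq:coupling}) and (C5), $\sum_k\kappa_{k,l}=O(\alpha_n^{1/2})$. Consider the matrix
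\[
A_n(u)=\sum_{i=1}^nv_iw_i^\top\bar g_i(w_i^\top u).
\]
For fixed $u$, apply (\ref{eq:tool}) to each column with $J=1$ and $\omega_k=\kappa_{k,1}\max_i|w_i|$. This gives $\sup_{|u|\le c}E|A_n(u)|=O(b_n)$.

If $p=1$, then $N_n(u)=\int_0^uA_n(t)\,dt$, and so
\[
E\max_{u\in\cG_n}|N_n(u)|\le\int_{-c}^cE|A_n(t)|\,dt=O(b_n).
\]
If $p\ge2$, Taylor's formula gives
\[
N_n(u)=A_n(0)u+\sum_{i=1}^nv_i\{Y_i(u)-EY_i(u)\},\qquad Y_i(u)=\int_0^{w_i^\top u}(w_i^\top u-t)g_i'(t)\,dt .
\]
For all $u\in\cG_n$ we have $|\cP_{i-k}Y_i(u)|\le\delta_n\int_{-\delta_n}^{\delta_n}|\cP_{i-k}g_i'(t)|\,dt$. By Minkowski's inequality we may take $\omega_k=2\delta_n^2\kappa_{k,2}$ in (\ref{eq:tool}), and hence
\[
E\max_{u\in\cG_n}|N_n(u)|=O\big[b_n+b_n^2\{\log(2J_n)\}^{1/2}\big].
\]
Adding the bounds for $B_n$, $M_n$ and $N_n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The left side of the representation is $\tilde\Sigma_n^{1/2}(\hat u_n-T_n)$, so it suffices to show that $\hat u_n-T_n=O_p(\eta_n)$. Fix $c>0$ and put $m_n=a_n+b_n$. Let $\cG_n$ be a maximal $m_n$-separated subset of $\{|u|\le c\}$. Every point of this ball is within $m_n$ of $\cG_n$, and comparing volumes gives $J_n\le(1+2c/m_n)^p$. Thus $\log(2J_n)$ is both $O\{\log(1/a_n)\}$ and $O\{\log(1/b_n)\}$. Define
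\[
h_n=m_n+\max_{u\in\cG_n}|S_n(u)-(u-T_n)|.
\]
By Lemma~\ref{lem:score},
\[
Eh_n=O\big[\Delta_n+b_n+a_n\{\log(1/a_n)\}^{1/2}\big].
\]
This tends to zero by (C2) and (C4). It is also $O(\eta_n)$. Indeed, $\Delta_n=O\{b_n|f_n'(0)|/f_n(0)\}$ by (C4) and the mean value theorem, and $1/a_n\le(n\alpha_n)^{1/4}$ because $r_n^2\ge n^{-1}\sum_i|z_{i,n}|^2=p$.

On the event $|T_n|+4h_n\le c$, Lemma~\ref{lem:convex} applies with $h=h_n$ and gives $|\hat u_n-T_n|\le7h_n$. By Markov's inequality, for every $K>0$,
\[
\pr(|\hat u_n-T_n|>K\eta_n)\le\frac{E|T_n|+4Eh_n}{c}+\frac{7Eh_n}{K\eta_n}.
\]
The upper limit of the right side is at most $C_0/c+C_1(c)/K$, where $C_0=\limsup_nE|T_n|$ does not depend on $c$. Choose $c$ large and then $K$ large.
\end{proof}

\noindent\emph{Why the absolute value is needed.} Take $p=1$, $z_{i,n}=\gamma_{i,n}=1$ and $\alpha_n=n^{-1/5}$. Let the errors be independent, with a smooth, positive and uniformly bounded density such that $F_n(0)=1-\alpha_n$ and $f_n(s)=n^{-1/2}e^{-s}$ for $|s|\le1$. Then $\tau_n=n^{1/10}$, $a_n=n^{-1/5}$, and the hypotheses of \citet{ZWG2026} hold. Since $f_n'(0)/f_n(0)=-1$, the signed bound would read $O_p(n^{-1/5}\log n)$.

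Here $N_n=0$, and $B_n(u)=\tau_n(1-e^{-u/\tau_n})-u\le-1/(3\tau_n)$ for $1\le u\le3$ and large $n$. By Theorem~\ref{thm:main} and the central limit theorem for the standardized binomial variable $T_n$, the event $1\le\hat u_n\le2$ has a positive limiting probability. On this event choose $u\in(\hat u_n,\hat u_n+a_n]$ from the grid $a_n\mathbb Z\cap[1,3]$. Convexity gives $0\le S_n(u)=u-T_n+B_n(u)+M_n(u)$. By (\ref{eq:M}), on the same event,
\[
\hat u_n-T_n\ge n^{-1/10}/3-O_p\{n^{-1/5}(\log n)^{1/2}\}.
\]
So the remainder is not $O_p(n^{-1/5}\log n)$.

\end{document}
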